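\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem*{finalremark}{Final remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Global rigidity and unlabelled reconstruction in typical normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A framework in a normed space is globally rigid if its edge lengths determine it up to an isometry.
Hendrickson conjectured that generic global rigidity in Euclidean space is characterised by vertex connectivity and redundant rigidity, which is false in every dimension $d\geq 3$.
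We prove that the analogous statement is true in every dimension $d\geq 2$ for a comeagre set of norms:
almost all placements of a graph are globally rigid if the graph is $2$-connected and retains $d$ edge-disjoint spanning trees after the deletion of any edge, and almost none are otherwise.
We also prove that replacing $2$-connectivity by $3$-connectivity characterises the graphs that can be recovered, together with their placement, from the number of vertices and an unlabelled list of edge lengths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{framework} in $\R^d$ is a pair $(G,p)$, where $G=(V,E)$ is a finite simple graph and $p:V\to\R^d$ is a \emph{placement} of its vertices.
Let $N$ be a norm on $\R^d$.
Two placements $p,q$ of $G$ are \emph{equivalent} if $N(p_u-p_v)=N(q_u-q_v)$ for every $uv\in E$,
and \emph{congruent} if $q=g\circ p$ for an isometry $g$ of $(\R^d,N)$.
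The framework $(G,p)$ is \emph{globally rigid} if every placement equivalent to $p$ is congruent to $p$.

For the Euclidean norm, the global rigidity of a generic framework depends only on its graph \cite{Con05,GHT}.
The basic necessary conditions on the graph are due to Hendrickson.

\begin{theorem}\cite{Hen}\label{t:hen}
Let $(G,p)$ be a generic globally rigid framework with at least $d+2$ vertices in $d$-dimensional Euclidean space.
Then $G$ is $(d+1)$-connected, and $(G-e,p)$ is rigid for every edge $e$.
\end{theorem}

Here \emph{rigid} means that all equivalent placements near $p$ are congruent to $p$.
Hendrickson conjectured that his conditions are sufficient as well.
This is true in the plane \cite{Con05,JJ}, but Connelly \cite{Con91} found counterexamples for all $d\geq 3$.

Both conditions have natural counterparts for a norm whose only isometries are the maps $x\mapsto \pm x+t$.
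Reflections in hyperplanes give way to reflections in points, so $(d+1)$-connectivity becomes $2$-connectivity.
Rotations disappear, so the count associated with rigidity becomes that of $d$ edge-disjoint spanning trees (see \cite{KP}).
We call a graph \emph{redundantly $d$-tree-connected} if it has an edge and $G-e$ contains $d$ edge-disjoint spanning trees for each edge $e$.
Dewar, Hewetson and Nixon proved that these are the right conditions for analytic normed planes.

\begin{theorem}\cite{DHN}\label{t:dhn}
Let $N$ be a non-Euclidean norm on $\R^2$ that is analytic away from the origin.
A graph with at least two vertices has a non-empty open set of globally rigid placements if and only if it is $2$-connected and redundantly $2$-tree-connected.
\end{theorem}

Sugiyama and Tanigawa \cite{ST} obtained the same characterisation for all generic placements in $\ell_p$-planes with $p\geq 4$ even, together with a sufficient condition in higher dimensions.
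The published characterisations for non-Euclidean norms that we know of are all confined to the plane.

Does this form of Hendrickson's conjecture survive in higher dimensions, or does it fail as the Euclidean one does?
We answer the question for typical norms in the sense of Baire category, the setting in which the unit distance problem and the Hadwiger--Nelson problem are studied in \cite{Mat,ABS,ABD}.
Let $\cN_d$ be the space of norms on $\R^d$, with the topology of uniform convergence on the Euclidean unit sphere.
We say that a property holds for \emph{almost all} placements if the set of exceptions is both Lebesgue null and meagre.

\begin{theorem}\label{t:global}
For every $d\geq 2$ there is a comeagre set of norms $N\in\cN_d$ such that the following holds for every graph $G$ with at least two vertices.
\begin{enumerate}[(i)]
\item If $G$ is $2$-connected and redundantly $d$-tree-connected, then $(G,p)$ is globally rigid for almost all $p$.
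\item Otherwise, $(G,p)$ fails to be globally rigid for almost all $p$.
\end{enumerate}
\end{theorem}

In particular, global rigidity is a generic property for these norms.
A $2d$-edge-connected graph is redundantly $d$-tree-connected, whereas $K_{2d}$ is not.
So the vertex connectivity that guarantees global rigidity is exactly $2d$, compared with $d(d+1)$ in Euclidean space \cite{Vil}.

Our method does not need to know which length belongs to which edge, or even what the graph is.
Call a framework $(G,p)$ on $n$ vertices \emph{reconstructible} if it has the following property.
Whenever $(H,q)$ is a framework in $(\R^d,N)$ on at most $n$ vertices and $\psi:E(G)\to E(H)$ is a length-preserving bijection,
$\psi$ is induced by a graph isomorphism $\sigma:G\to H$, and $q\circ\sigma$ is congruent to $p$.
Some bound on the number of vertices of $H$ is needed, since a path can realise any list of lengths.
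In Euclidean space, unlabelled reconstruction was established by Boutin and Kemper \cite{BK} for complete graphs, and by Gortler, Theran and Thurston \cite{GTT} for generically globally rigid graphs.
For typical norms we obtain a combinatorial characterisation.

\begin{theorem}\label{t:unlabelled}
For every $d\geq 2$ there is a comeagre set of norms $N\in\cN_d$ such that the following holds for every connected graph $G$ with at least three vertices.
\begin{enumerate}[(i)]
\item If $G$ is $3$-connected and redundantly $d$-tree-connected, then $(G,p)$ is reconstructible for almost all $p$.
\item Otherwise, $(G,p)$ fails to be reconstructible for almost all $p$.
\end{enumerate}
\end{theorem}

As in \cite{Mat,ABS}, the proofs use the fact that a norm can be perturbed independently in finitely many distinct directions.
The difficulty is that only the first of two equivalent placements is generic.
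The edges of the second may be parallel to each other, or to edges of the first, in any pattern, and the length equations can then become dependent.
We show that the dependencies are confined to the periodic orbits of a partially defined map on the edge set, and we count the edges on these orbits separately.

The paper is organised as follows.
Section \ref{sec:prelim} collects the background on graphs, placements and null sets.
Section \ref{sec:norms} reduces statements about typical norms to statements about random polynomial norms.
Section \ref{sec:count} contains the main counting argument, and Section \ref{sec:second} constructs a second realisation for graphs that are not redundantly $d$-tree-connected.
Theorems \ref{t:global} and \ref{t:unlabelled} are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq 2$ is fixed and $|\cdot|$ denotes the Euclidean norm when applied to vectors.

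\subsection{Trees and cycles}

Let $G=(V,E)$ be a graph.
For $A\subseteq E$, let $r_G(A)$ be the size of a maximal forest in $A$.
This equals $|V|$ minus the number of components of $(V,A)$.
An edge \emph{crosses} a partition of $V$ if its ends lie in different parts.

\begin{theorem}\cite{Tut,NW61,NW64}\label{t:tnw}
Let $G$ be a loopless multigraph.
\begin{enumerate}[(i)]
\item $G$ has $d$ edge-disjoint spanning trees if and only if every partition of its vertices into $s$ parts is crossed by at least $d(s-1)$ edges.
\item The edges of $G$ can be partitioned into $d$ forests if and only if every set of $j\geq 1$ vertices spans at most $d(j-1)$ edges.
\end{enumerate}
\end{theorem}

By (i), a graph with at least two vertices is redundantly $d$-tree-connected exactly when every partition into $s\geq 2$ parts is crossed by more than $d(s-1)$ edges.
This holds for $2d$-edge-connected graphs, where at least $ds$ edges cross.

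\begin{lemma}\label{l:redundant}
If $G=(V,E)$ is redundantly $d$-tree-connected and $L\subsetneq E$, then
\[
|E\setminus L|>d\,\big(r_G(E)-r_G(L)\big).
\]
\end{lemma}

\begin{proof}
Let $(V,L)$ have $s$ components, so that $r_G(E)-r_G(L)=s-1$.
If $s=1$ the inequality says that $L\neq E$.
If $s\geq 2$, more than $d(s-1)$ edges join different components, and none of them lies in $L$.
\end{proof}

We give every graph an arbitrary orientation.
If $e$ is oriented from $v$ to $u$ and $x$ is a function on the vertices, we write $x_e:=x_u-x_v$.
For a placement $p$, the vectors $p_e$ are its \emph{edge vectors}.
Those on a maximal forest of $A\subseteq E$ determine those on all of $A$.
The \emph{cycle space} of $G$ is
\[
Z(G):=\Big\{c\in\R^E:\ \sum_{e\in E}c_ex_e=0\text{ for all }x\in\R^V\Big\}.
\]
It has dimension $|E|-r_G(E)$ and is spanned by the signed indicator vectors of the cycles of $G$.
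Up to scaling, these vectors are exactly its non-zero elements of minimal support.

\begin{theorem}\cite{Whi}\label{t:whitney}
Let $G$ be a $3$-connected graph and $H$ a graph without isolated vertices.
Every bijection $E(G)\to E(H)$ under which the cycles of $G$ correspond exactly to the cycles of $H$ is induced by an isomorphism $G\to H$.
\end{theorem}

\subsection{Admissible placements}

\begin{definition}
A placement $p$ of $G$ is \emph{admissible} if the points $p_v$, $v\in V$, are linearly independent over $\mathbb{Q}$, and no two of the edge vectors $p_e$ are parallel.
\end{definition}

Two distinct edges form a forest, so their edge vectors can be prescribed freely.
As $d\geq 2$, the placements that are not admissible therefore lie in countably many proper algebraic subsets.
Hence almost all placements are admissible.
Rational independence shows that an admissible placement satisfies
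\begin{equation}\label{e:relation}
c\in\mathbb{Z}^E \ \text{ and }\ \sum_{e\in E}c_ep_e=0 \quad\Longrightarrow\quad c\in Z(G).
\end{equation}

When a bijection between the edge sets of $G$ and $H$ is given, we use it to identify them, and say that the two graphs have the \emph{same edge set} $E$.
For placements $p$ of $G$ and $q$ of $H$ we then put
\[
L(p,q):=\{e\in E:\ q_e=\pm p_e\}.
\]

\begin{lemma}\label{l:signs}
Let $G$ and $H$ have the same edge set $E$, where $G$ is connected with $n\geq2$ vertices and $H$ has at most $n$ vertices.
Let $p$ be an admissible placement of $G$, let $q$ be a placement of $H$, and put $L:=L(p,q)$.
\begin{enumerate}[(i)]
\item $r_H(L)\geq r_G(L)$.
\item If $L=E$, then $H$ is connected with $n$ vertices and has the same cycles as $G$.
\item If $L=E$ and $H=G$ is $2$-connected, then $q$ is a translate of $p$ or of $-p$.
\end{enumerate}
\end{lemma}

\begin{proof}
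Write $q_e=\varepsilon_ep_e$ for $e\in L$.
Let $c$ be the signed indicator vector of a cycle of $H$ contained in $L$.
Then $\sum c_e\varepsilon_ep_e=\sum c_eq_e=0$, so the vector $\varepsilon c:=(\varepsilon_ec_e)$ lies in $Z(G)$ by \eqref{e:relation}.
Thus every subset of $L$ that contains a cycle of $H$ also contains a cycle of $G$, which gives (i).

If $L=E$, the map $c\mapsto\varepsilon c$ embeds $Z(H)$ in $Z(G)$.
By (i) we have $n-1\geq r_H(E)\geq r_G(E)=n-1$.
So $H$ is connected with $n$ vertices, and the two cycle spaces have the same dimension.
The embedding is therefore onto.
It preserves supports, and (ii) follows.

In (iii), for each cycle $c$ the vector $\varepsilon c\in Z(G)$ has the same support as $c$, so it equals $\pm c$.
Hence $\varepsilon$ is constant on every cycle.
Any two edges of a $2$-connected graph lie on a common cycle, so $\varepsilon$ is constant.
The claim follows since $G$ is connected.
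\end{proof}

\subsection{Null sets and degree}

Besides the theorems of Fubini and Sard, we use the following standard facts (see \cite{BCR,Hir}).
The image in $\R^m$ of a manifold of dimension less than $m$ under a smooth map is null, and the preimage of a null set under a submersion is null.
Projections of semialgebraic sets are semialgebraic and have no larger dimension.
If a semialgebraic set projects into a set of dimension $a$ with fibres of dimension at most $b$, then it has dimension at most $a+b$.
We also need the following consequence of the invariance of the degree modulo $2$.

\begin{lemma}\label{l:degree}
Let $f:M\to M'$ be a proper smooth map between manifolds of the same dimension without boundary.
If $M'$ is connected and $f$ is not surjective, then every regular value of $f$ has an even number of preimages.
\end{lemma}

\section{The space of norms}\label{sec:norms}

The seminorms on $\R^d$ form a complete metric space under the distance $\max_{|x|=1}|N(x)-N'(x)|$.
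As $\cN_d$ is an open subset of this space, it is a Baire space, and its comeagre subsets are dense.

\subsection{Polynomial norms}

For even $k\geq 2$, let $\cP_k$ be the vector space of real homogeneous polynomials of degree $k$ on $\R^d$.
Let $\cP_k^+$ be the open subset of those whose Hessian is positive definite at every non-zero point.
Each $P\in\cP_k^+$ is even and convex, and it is positive away from the origin by Euler's identity.
Hence $N_P:=P^{1/k}$ is a norm, and it depends continuously on $P$.

\begin{lemma}\label{l:dense}
Let $U\subseteq\cN_d$ be non-empty and open.
For all sufficiently large even $k$, the set $\{P\in\cP_k^+:N_P\in U\}$ is non-empty and open.
\end{lemma}

\begin{proof}
Openness follows from continuity.
Approximating the dual unit ball by a polytope, we find a norm $x\mapsto\max_{i\leq m}|a_i\cdot x|$ in $U$.
This is the limit of the norms $(\sum_i(a_i\cdot x)^k)^{1/k}$, which therefore lie in $U$ for large even $k$.
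Now take $P(x)=\sum_i(a_i\cdot x)^k+\eta|x|^k$ with $\eta>0$ small.
\end{proof}

For $x\in\R^d$, let $\ev_x$ be the linear functional $P\mapsto P(x)$ on $\cP_k$.
Note that $\ev_{\lambda x}=\lambda^k\ev_x$.

\begin{lemma}\label{l:interp}
Let $x_1,\dots,x_s\in\R^d$ be non-zero and pairwise non-parallel, and let $k\geq 2s$.
\begin{enumerate}[(i)]
\item The functionals $\ev_{x_1},\dots,\ev_{x_s}$ on $\cP_k$ are linearly independent.
\item The map $\cP_k\to(\R^d)^s$, $P\mapsto(\nabla P(x_1),\dots,\nabla P(x_s))$, is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose linear forms $\ell_{ij}$ with $\ell_{ij}(x_i)=1$, and with $\ell_{ij}(x_j)=0$ when $j\neq i$.
The polynomial $Q_i:=\ell_{ii}^{\,k-2s+1}\prod_{j\neq i}\ell_{ij}^2$ has degree $k-1$.
For any linear form $\ell$, the polynomial $\ell Q_i\in\cP_k$ vanishes together with its gradient at each $x_j$ with $j\neq i$.
Its value at $x_i$ is $\ell(x_i)$, which proves (i).

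Its differential at $x_i$ is $\ell+\ell(x_i)\,dQ_i(x_i)$.
If this is zero, then applying it to $x_i$ gives $k\,\ell(x_i)=0$, and hence $\ell=0$.
So the differential at $x_i$ takes every value as $\ell$ varies, which proves (ii).
\end{proof}

\subsection{From random polynomial norms to typical norms}

\begin{lemma}\label{l:transfer}
Let $Y\subseteq\cN_d\times\R^m$ be closed, and put $Y_N:=\{p:(N,p)\in Y\}$.
Suppose that for all sufficiently large even $k$ the set $\{(P,p)\in\cP_k^+\times\R^m:(N_P,p)\in Y\}$ is null.
Then $Y_N$ is null and nowhere dense for a comeagre set of norms $N$.
\end{lemma}

\begin{proof}
Let $B_j$ be the closed ball of radius $j$ about the origin of $\R^m$.
Let $U_j$ be the set of norms $N$ for which $Y_N\cap B_j$ has measure less than $1/j$.
By Fubini's theorem and Lemma \ref{l:dense}, $U_j$ is dense.

Given $N\in U_j$, choose an open set $O\supseteq Y_N\cap B_j$ of measure less than $1/j$.
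The compact set $\{N\}\times(B_j\setminus O)$ is disjoint from the closed set $Y$, so $Y_{N'}\cap B_j\subseteq O$ for all $N'$ near $N$.
Thus $U_j$ is open.
For $N\in\bigcap_jU_j$ the set $Y_N$ is null, and since it is closed it is also nowhere dense.
\end{proof}

\section{Frameworks with the same edge lengths}\label{sec:count}

The aim of this section is the following inequality.
No genericity is assumed of the placement $q$.

\begin{proposition}\label{p:count}
Let $G$ and $H$ have the same edge set $E$, let $p$ be an admissible placement of $G$, and let $k\geq 4|E|$ be even.
For all $P\in\cP_k^+$ outside a null set, every placement $q$ of $H$ with
\begin{equation}\label{e:lengths}
P(q_e)=P(p_e)\qquad\text{for all }e\in E
\end{equation}
satisfies $|E\setminus L|\leq d\,\big(r_H(E)-r_H(L)\big)$, where $L=L(p,q)$.
\end{proposition}

We fix $G$, $H$, $p$ and $k$ until the proposition is proved.

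\subsection{The type of a placement}

Let $q$ be a placement of $H$ whose edge vectors are non-zero.
This is automatic if \eqref{e:lengths} holds for some $P\in\cP_k^+$.
Define a partial map $\pi$ from $E$ to itself by setting $\pi(e):=f$ whenever $q_e$ is parallel to $p_f$.
Since $p$ is admissible, there is at most one such $f$.
Let $C$ be the set of periodic points of $\pi$, so that $\pi$ permutes $C$.
For $e\in C$ write $q_e=\lambda_ep_{\pi(e)}$, and let $\varepsilon_e$ be the sign of $\lambda_e$.

\begin{definition}
The \emph{type} of $q$ is the triple $\tau=(C,\pi|_C,(\varepsilon_e)_{e\in C})$.
It splits $E$ into the set $L$ of fixed points of $\pi$, the set $F:=C\setminus L$ of the other periodic points, and the remainder $R:=E\setminus C$.
We write $X_\tau$ for the set of $P\in\cP_k^+$ for which \eqref{e:lengths} has a solution $q$ of type $\tau$.
\end{definition}

There are finitely many types, and each $X_\tau$ is semialgebraic.
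If $q$ has type $\tau$ and satisfies \eqref{e:lengths}, then $\lambda_e^kP(p_{\pi(e)})=P(p_e)$ for $e\in C$.
Therefore
\begin{equation}\label{e:lambda}
q_e=\lambda_ep_{\pi(e)},\qquad \lambda_e=\varepsilon_e\left(\frac{P(p_e)}{P(p_{\pi(e)})}\right)^{1/k}\qquad\text{for all }e\in C.
\end{equation}
In particular $q_e=\varepsilon_ep_e$ at every fixed point, so $L=L(p,q)$.

\subsection{The periodic edges}

\begin{lemma}\label{l:periodic}
If $|F|>d\,\big(r_H(C)-r_H(L)\big)$, then $X_\tau$ is null.
\end{lemma}

\begin{proof}
Put $\rho:=r_H(C)-r_H(L)$.
Let $\Lambda$ be the set of vectors $\lambda\in\R^F$ for which some placement $q'$ of $H$ has $q'_e=\varepsilon_ep_e$ for $e\in L$ and $q'_e=\lambda_ep_{\pi(e)}$ for $e\in F$.
This set does not depend on $P$, and it is either empty or an affine subspace.
A maximal forest of $L$ in $H$ extends to a maximal forest of $C$ by adding $\rho$ edges of $F$.
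A point of $\Lambda$ is determined by its coordinates on these edges, so $\dim\Lambda\leq\rho$.

Let $M\subseteq\R^F$ be the space of vectors whose coordinates sum to zero on each orbit of $\pi$.
Every orbit in $F$ has at least two elements.
Since $d\geq 2$, it follows that
\[
\dim M\geq\tfrac12|F|>\tfrac12d\rho\geq\rho .
\]
Consider the map
\[
\Phi:\cP_k^+\to M,\qquad \Phi(P):=\tfrac1k\big(\log P(p_e)-\log P(p_{\pi(e)})\big)_{e\in F}.
\]
By Lemma \ref{l:interp}(i), the map $P\mapsto(\log P(p_e))_{e\in F}$ is a submersion into $\R^F$.
The linear map $z\mapsto(z_e-z_{\pi(e)})_{e\in F}$ sends $\R^F$ onto $M$.
Hence $\Phi$ is a submersion.

Let $\Lambda'$ be the set of vectors $(\log|\lambda_e|)_{e\in F}$, where $\lambda\in\Lambda$ has no zero coordinate.
The orthogonal projection of $\Lambda'$ to $M$ is a smooth image of a manifold of dimension less than $\dim M$.
So $\Lambda'\cap M$ is null in $M$.
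By \eqref{e:lambda} we have $X_\tau\subseteq\Phi^{-1}(\Lambda'\cap M)$, and thus $X_\tau$ is null.
\end{proof}

\subsection{The remaining edges}

Outside $C$ the length equations are independent, whatever parallelisms occur.

\begin{lemma}\label{l:independent}
If $q$ has type $\tau$, then the functionals $\ev_{p_e}-\ev_{q_e}$ for $e\in R$, together with the functionals $\ev_{p_e}$ for $e\in C$, are linearly independent on $\cP_k$.
\end{lemma}

\begin{proof}
Suppose that
\[
\sum_{e\in R}\alpha_e(\ev_{p_e}-\ev_{q_e})+\sum_{e\in C}\beta_e\ev_{p_e}=0,
\]
and let $S:=\{e\in R:\alpha_e\neq0\}$.
The vectors $p_e$ and $q_e$ lie on at most $2|E|$ lines through the origin.
By Lemma \ref{l:interp}(i), the terms belonging to each line must cancel among themselves.

If $e\in S$, the line through $p_e$ contains no other edge vector of $p$.
It must therefore contain $q_f$ for some $f\in S$, which means that $e=\pi(f)$.
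So every element of the finite set $S$ is the image of an element of $S$.
It follows that $\pi$ is defined on all of $S$ and permutes it.
Then $S\subseteq C\cap R=\emptyset$.
The coefficients $\beta_e$ now vanish by Lemma \ref{l:interp}(i).
\end{proof}

\begin{lemma}\label{l:remaining}
If $|R|>d\,\big(r_H(E)-r_H(C)\big)$, then $X_\tau$ is null.
\end{lemma}

\begin{proof}
For $y\in\R_{>0}^C$, let $A_y$ be the affine space of all $P\in\cP_k$ with $P(p_e)=y_e$ for $e\in C$.
(If $C=\emptyset$, this is $\cP_k$.)
By Fubini's theorem it suffices to prove that $X_\tau\cap A_y$ is null in $A_y$ for each $y$.

Fix $y$.
If $P\in X_\tau\cap A_y$ and $q$ is a solution of type $\tau$, then \eqref{e:lambda} determines $q_e$ for all $e\in C$ in terms of $y$ and $\tau$ alone.
Let $Q\subseteq(\R^d)^E$ be the semialgebraic set of tuples of edge vectors of placements of $H$ that have type $\tau$ and take these values on $C$.
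A maximal forest of $C$ extends to a maximal forest of $E$ by adding $r_H(E)-r_H(C)$ edges, so
\[
\dim Q\leq d\,\big(r_H(E)-r_H(C)\big)<|R|.
\]
By Lemma \ref{l:independent}, for each point of $Q$ the equations $P(q_e)=P(p_e)$, $e\in R$, define an affine subspace of codimension $|R|$ in $A_y$.
The pairs in $A_y\times Q$ that satisfy these equations thus form a semialgebraic set of dimension less than $\dim A_y$.
Its projection to $A_y$ contains $X_\tau\cap A_y$, which is therefore null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:count}]
Discard every set $X_\tau$ that is null.
Let $P$ be one of the remaining polynomials and let $q$ satisfy \eqref{e:lengths}.
By Lemmas \ref{l:periodic} and \ref{l:remaining}, the type of $q$ satisfies
\[
|F|\leq d\,\big(r_H(C)-r_H(L)\big)\qquad\text{and}\qquad |R|\leq d\,\big(r_H(E)-r_H(C)\big).
\]
Adding the two inequalities gives the result.
\end{proof}

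\subsection{A consequence for typical norms}

\begin{corollary}\label{c:vectors}
Let $G$ and $H$ have the same edge set $E$, where $G$ is redundantly $d$-tree-connected with $n$ vertices and $H$ has at most $n$ vertices.
For a comeagre set of norms $N$, almost all placements $p$ of $G$ have the following property:
every placement $q$ of $H$ with $N(q_e)=N(p_e)$ for all $e\in E$ has $L(p,q)=E$.
\end{corollary}

\begin{proof}
First let $p$ be admissible, let $k\geq4|E|$ be even, and let $P$ lie outside the null set of Proposition \ref{p:count}.
If $q$ satisfies \eqref{e:lengths} and $L=L(p,q)$, then Lemma \ref{l:signs}(i) and the inequality $r_H(E)\leq n-1=r_G(E)$ give
\[
|E\setminus L|\leq d\,\big(r_H(E)-r_H(L)\big)\leq d\,\big(r_G(E)-r_G(L)\big).
\]
By Lemma \ref{l:redundant} this forces $L=E$.

For $j\geq 1$, let $Y^j$ be the set of pairs $(N,p)$ for which some placement $q$ of $H$ satisfies $N(q_e)=N(p_e)$ for all $e$, and
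\[
\max_{e\in E}\ \min\big\{|q_e-p_e|,\,|q_e+p_e|\big\}\geq 1/j .
\]
Along a convergent sequence of such pairs, the norms are bounded below by a fixed positive multiple of $|\cdot|$, so the vectors $q_e$ stay bounded.
The tuples of edge vectors of placements of $H$ form a linear subspace of $(\R^d)^E$, so a subsequence converges to another such tuple.
Hence $Y^j$ is closed.

By the first paragraph and Fubini's theorem, $Y^j$ satisfies the hypothesis of Lemma \ref{l:transfer}.
So for a comeagre set of norms $N$, the set $\bigcup_jY^j_N$ is null and meagre.
This is exactly the set of placements for which the property fails.
\end{proof}

\section{Graphs that are not redundantly $d$-tree-connected}\label{sec:second}

In this section we prove the following result.

\begin{proposition}\label{p:second}
Let $G=(V,E)$ be a connected graph with at least two vertices that is not redundantly $d$-tree-connected.
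For a comeagre set of norms, almost every placement $p$ of $G$ is equivalent to a placement that is not a translate of $p$ or of $-p$.
\end{proposition}

\subsection{Translating the parts of a partition}

By Theorem \ref{t:tnw}(i), there is a partition $V_1,\dots,V_s$ of $V$ with $s\geq 2$ whose set $K$ of crossing edges has
\[
|K|\leq D:=d(s-1).
\]
Choose one with $s$ minimal.
Since $G$ is connected, $K\neq\emptyset$.
Let $T\cong\R^D$ be the space of maps $t:V\to\R^d$ that are constant on each part and vanish on $V_1$.
For $P\in\cP_k$ and a placement $p$, define
\[
g_{P,p}:T\to\R^K,\qquad g_{P,p}(t):=\big(P(p_e+t_e)\big)_{e\in K}.
\]
We have $t_e=0$ for $e\notin K$.
So for $P\in\cP_k^+$, the placement $p+t$ is equivalent to $p$ with respect to $N_P$ if and only if $g_{P,p}(t)=g_{P,p}(0)$.
In the next two lemmas $k\geq4|E|$ is even.

The first lemma is proved by prescribing the normals of the unit sphere at pairwise non-parallel edge directions, which reduces the question to the frame matrices of White and Whiteley \cite{WW}.
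This technique is taken from Dewar \cite[Section 6]{Dew}.

\begin{lemma}\label{l:surjective}
The derivative $dg_{P,p}(0)$ is surjective for all pairs $(P,p)$ outside a null set.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the multigraph with vertices $V_1,\dots,V_s$ and edge set $K$.
Suppose that some $j$ of its vertices span more than $d(j-1)$ edges.
Then $2\leq j<s$, and merging these parts gives a partition into $s-j+1$ parts crossed by fewer than $d(s-j)$ edges.
This contradicts the minimality of $s$.
By Theorem \ref{t:tnw}(ii), $K$ therefore splits into forests $K_1,\dots,K_d$ of $\Gamma$.

The derivative in question is $t\mapsto(\nabla P(p_e)\cdot t_e)_{e\in K}$.
Take $p$ admissible.
By Lemma \ref{l:interp}(ii), there is $P\in\cP_k$ such that $\nabla P(p_e)$ is the $i$-th standard basis vector whenever $e\in K_i$.
For this pair the derivative is surjective, because the differences of the $i$-th coordinate of $t$ along the forest $K_i$ can be prescribed freely.
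So the pairs where surjectivity fails form a proper algebraic subset of $\cP_k\times(\R^d)^V$.
\end{proof}

The parity argument in the second lemma is of the kind used for Euclidean frameworks in \cite{Hen,GHT}.

\begin{lemma}\label{l:secondpoly}
For all $(P,p)\in\cP_k^+\times(\R^d)^V$ outside a null set, there is $t\in T$ such that $g_{P,p}(t)=g_{P,p}(0)$, the derivative $dg_{P,p}(t)$ is surjective, and $p+t$ is not a translate of $\pm p$.
\end{lemma}

\begin{proof}
We may assume that $p$ is admissible and that $dg_{P,p}(0)$ is surjective.
Since $t$ vanishes on $V_1$, the placement $p+t$ is a translate of $p$ only when $t=0$.
If $|K|<D$, the level set of $g_{P,p}$ through $0$ is a manifold of positive dimension near $0$, and any sufficiently small non-zero $t$ on it will do.

Now let $|K|=D$.
We first check that $g_{P,p}(0)$ is a regular value of $g_{P,p}$ outside a null set of pairs.
Fix $P$ and a coset $p^0+T$.
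For $p=p^0+t^0$ we have $g_{P,p}(t)=g_{P,p^0}(t^0+t)$.
The critical values of $g_{P,p^0}$ form a null set by Sard's theorem.
Hence so do the regular points $t^0$ of $g_{P,p^0}$ that are mapped to critical values.
The sets involved are semialgebraic, so Fubini's theorem and Lemma \ref{l:surjective} give the claim.

The map $g_{P,p}$ is proper because $G$ is connected and $P$ is positive definite.
It is not surjective because its coordinates are non-negative.
By Lemma \ref{l:degree}, there is a regular point $t\neq0$ with $g_{P,p}(t)=g_{P,p}(0)$.
If some part contains two vertices $u,v$, then adding $t$ does not change $p_u-p_v\neq0$.
So $p+t$ is not a translate of $-p$, and we are done.

Suppose finally that all parts are single vertices.
After a translation we may assume that $p\in T$.
The map $h(x):=(P(x_e))_{e\in E}=g_{P,p}(x-p)$ on $T$ is proper and even, and it vanishes only at $0$.
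It therefore induces a proper smooth map
\[
(T\setminus\{0\})/\{\pm1\}\longrightarrow\R^D\setminus\{0\}.
\]
This map is not surjective, and its target is connected because $D\geq 2$.
By Lemma \ref{l:degree}, the regular value $h(p)$ has a preimage $x\in T$ with $x\neq\pm p$.
Then $t:=x-p$ is as required.
\end{proof}

\subsection{Stability of the second realisation}

\begin{proof}[Proof of Proposition \ref{p:second}]
Let $W$ be the set of pairs $(N,p)$ such that $p$ is equivalent, with respect to $N$, to a placement that is not a translate of $\pm p$.
Let $(P,p)$ and $t$ be as in Lemma \ref{l:secondpoly}, with $p$ admissible.
We claim that $(N_P,p)$ lies in the interior of $W$.

For a norm $N$ and a placement $p'$, define the continuous map
\[
f_{N,p'}:T\to\R^K,\qquad f_{N,p'}(t'):=\big(N(p'_e+t'_e)-N(p'_e)\big)_{e\in K}.
\]
Since $P(p_e+t_e)=P(p_e)>0$, the map $f_{N_P,p}$ is smooth near $t$.
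It vanishes at $t$ and has surjective derivative there.
So there is a closed $|K|$-dimensional ball $B\subseteq T$ centred at $t$ on which $f_{N_P,p}$ is a diffeomorphism onto its image.
Shrinking $B$, we may also assume that $p'+t'$ is not a translate of $\pm p'$ whenever $t'\in B$ and $p'$ is near $p$.

The Brouwer degree of $f_{N_P,p}|_B$ at $0$ is $\pm1$.
The maps $f_{N,p'}$ converge to $f_{N_P,p}$ uniformly on $B$ as $(N,p')\to(N_P,p)$.
For all pairs near $(N_P,p)$ the degree is thus still $\pm1$, so $f_{N,p'}$ has a zero in $B$.
This proves the claim.

The complement of the interior of $W$ is closed.
By the claim and Lemma \ref{l:secondpoly}, it satisfies the hypothesis of Lemma \ref{l:transfer}, and the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{t:global} and \ref{t:unlabelled}}\label{sec:proofs}

Up to isomorphism there are countably many graphs, and countably many pairs of graphs with a bijection between their edge sets.
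Let $\mathcal{G}\subseteq\cN_d$ be the intersection of all the corresponding sets given by Corollary \ref{c:vectors} and Proposition \ref{p:second}.
Then $\mathcal{G}$ is comeagre.
We prove both theorems for a fixed norm $N\in\mathcal{G}$.

\begin{lemma}\label{l:isometries}
Every isometry of $(\R^d,N)$ has the form $x\mapsto\pm x+t$.
\end{lemma}

\begin{proof}
The graph $K_{2d+1}$ is $2$-connected and $2d$-edge-connected.
By Corollary \ref{c:vectors} and Lemma \ref{l:signs}(iii), it has a placement $p$ that affinely spans $\R^d$ and is equivalent only to translates of $\pm p$.
If $g$ is an isometry, then $g\circ p$ is equivalent to $p$.
So $g$ agrees with a map $x\mapsto\pm x+t$ on the points of $p$.
As $g$ is affine by the Mazur--Ulam theorem, the two maps agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
(i):
Apply Corollary \ref{c:vectors} with $H=G$.
For almost all $p$, the placement $p$ is admissible and every equivalent placement $q$ has $L(p,q)=E$.
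By Lemma \ref{l:signs}(iii), $q$ is congruent to $p$.

(ii):
By Lemma \ref{l:isometries}, it suffices to find, for almost all $p$, an equivalent placement that is not a translate of $\pm p$.
We may assume that $p$ is admissible.
If $G$ is disconnected, translate one component by a small non-zero vector.
If $G$ is connected but not redundantly $d$-tree-connected, use Proposition \ref{p:second}.

In the remaining case $G$ is connected and has a cut vertex $w$.
Let $A$ be a component of $G-w$, and put $q_x:=2p_w-p_x$ for $x\in A$ and $q_x:=p_x$ otherwise.
Every edge vector is either preserved or negated, so $q$ is equivalent to $p$.
Both possibilities occur, so $q$ is not a translate of $\pm p$.
\end{proof}

The use of Whitney's theorem in the next proof follows \cite{GTT}.

\begin{proof}[Proof of Theorem \ref{t:unlabelled}]
Let $G$ have $n$ vertices.

(i):
Up to isomorphism there are finitely many graphs $H$ on at most $n$ vertices and bijections $\psi:E(G)\to E(H)$.
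So almost every $p$ is admissible and satisfies the conclusion of Corollary \ref{c:vectors} for all of them.
Fix such a $p$.
Let $\psi$ be a length-preserving bijection to the edges of a framework $(H,q)$ on at most $n$ vertices.
Identifying the edge sets by $\psi$, we have $L(p,q)=E$.

By Lemma \ref{l:signs}(ii), $H$ is connected and has the same cycles as $G$.
By Theorem \ref{t:whitney}, $\psi$ is induced by an isomorphism $\sigma:G\to H$.
Now $q\circ\sigma$ is a placement of $G$ with $L(p,q\circ\sigma)=E$.
It is congruent to $p$ by Lemma \ref{l:signs}(iii).

(ii):
As $G$ is connected and $n\geq 3$, the only automorphism of $G$ that fixes every edge is the identity.
Taking $H=G$ and $\psi$ the identity shows that a reconstructible framework is globally rigid.
By Theorem \ref{t:global}, we may thus assume that $G$ is $2$-connected and redundantly $d$-tree-connected, but not $3$-connected.
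Then $n\geq4$, so $V$ is the disjoint union of a pair $\{a,b\}$ and two non-empty sets $A,B$ with no edges between $A$ and $B$.

Let $p$ be admissible.
Form $H$ from $G$ by exchanging the roles of $a$ and $b$ in every edge that joins one of them to $A$, and let $\psi$ be the resulting bijection of edges.
Put
\[
q_x:=p_a+p_b-p_x\quad\text{for }x\in A,\qquad q_x:=p_x\quad\text{otherwise}.
\]
For $x\in A$ we have $q_x-q_b=p_a-p_x$ and $q_x-q_a=p_b-p_x$.
Edge vectors inside $A$ are negated, and those of edges disjoint from $A$ are unchanged.
Hence $\psi$ preserves lengths.

For $x\in A$ and $y\in B$ we have $q_x-q_y=p_a+p_b-p_x-p_y$.
By rational independence, this is not of the form $p_u-p_v$.
Lemma \ref{l:isometries} now shows that no relabelling of $q$ is congruent to $p$.
So $(G,p)$ is not reconstructible.
\end{proof}

\begin{finalremark}
The degree of the polynomial norms in Sections \ref{sec:count} and \ref{sec:second} grows with the number of edges, and all graphs are handled at once only through the Baire category theorem.
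Our results therefore say nothing about any specified norm.
It would be interesting to know whether Proposition \ref{p:count} holds, for almost all placements, with a degree that does not depend on the graph.
The first case to consider is that of a random quartic norm.
\end{finalremark}

\end{document}
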